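\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\maps}{\longrightarrow}

\title[A short proof of stability for commuting elements]{A short proof of homological stability for commuting elements in the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57T10; Secondary 13A50, 57T15}
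\keywords{commuting elements, character variety, homological stability, Weyl group invariants}

\begin{document}

\begin{abstract}
Ramras and Stafa proved that the identity components of $\Hom(\Z^n,G)$ and of its character variety are rationally homologically stable as $G$ runs through a classical sequence of compact or complex Lie groups. We give a short proof, which sorts the monomials in Baird's presentation of the cohomology ring by their supports. It needs no representation stability, no spectral sequences, and no generators for the ring.

For $n\geqs 2$ the proof gives the optimal stable range for the spaces of commuting $n$--tuples in all five sequences, including the even orthogonal groups. It also shows that the original range for character varieties must be lowered by one for $\SO(2r)$ when $n\geqs r$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a compact, connected Lie group $G$, the commuting $n$--tuples form a closed subspace $\Hom(\Z^n,G)$ of $G^n$. Its quotient by conjugation is the character variety $\Rep(\Z^n,G)$. We use the same notation when $G$ is complex reductive, taking the GIT quotient with its Euclidean topology. These spaces can be disconnected, and a subscript $1$ will indicate the path component of the trivial representation.

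Baird~\cite{Baird} expressed the rational cohomology of these components in terms of Weyl group invariants. Starting from his result, Ramras and Stafa~\cite{RS} showed that their rational homology stabilizes along each classical sequence of Lie groups. Kishimoto and Takeda~\cite{KT} later gave a second proof for $\Hom(\Z^n,G)_1$ in types A, B and C, with the best possible stable range. The purpose of this article is to deduce stability from Baird's result by means of two elementary lemmas on monomials. One argument covers both spaces and all the classical types.

All homology and cohomology groups have rational coefficients.

\subsection{The stability theorem}

Let $\{G_r\}_{r\geqs 1}$ be one of the five sequences in Table~\ref{table}, or the sequence of its complexifications. The \emph{standard inclusion} $G_r\hookrightarrow G_{r+1}$ is $g\mapsto g\oplus I$, where the identity matrix $I$ has size $2$ for the orthogonal groups and size $1$ otherwise. Here $\Sp(r)$ is a group of quaternionic $r\times r$ matrices, and for the complex groups we complexify these maps.

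\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllr}
\hline
\textit{Group $G_r$} & \textit{Type} & \textit{Weyl group $W_r$} & \textit{Bound $N$}\\
\hline\hline
$\U(r)$, $\SU(r)$ & A & $S_r$ & $\max(r,\,2r+1-n)$\\
$\SO(2r+1)$, $\Sp(r)$ & B, C & $B_r$ & $2r+1$\\
$\SO(2r)$ & D & $D_r$ & $\max(r-1,\,2r-1-n)$\\
\hline
\end{tabular}
\medskip
\caption{Stability bounds. The group $B_r$ consists of all signed permutations of $r$ letters, and $D_r$ of those with an even number of sign changes.}
\label{table}
\end{table}

\begin{thm}\label{main}
Let $n\geqs 0$ and $r\geqs 1$, and let $N$ be as in Table~\ref{table}. For every $k\leqs N$, the standard inclusion induces isomorphisms
\begin{equation}\label{hom-map}
H_k(\Hom(\Z^n,G_r)_1)\maps H_k(\Hom(\Z^n,G_{r+1})_1)
\end{equation}
and
\begin{equation}\label{rep-map}
H_k(\Rep(\Z^n,G_r)_1)\maps H_k(\Rep(\Z^n,G_{r+1})_1).
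\end{equation}
\end{thm}

We always have $N\geqs r-1\geqs r-\lfloor\sqrt r\rfloor$, and $N\geqs r$ except in type D with $n\geqs r$. So we recover the main theorem of Ramras and Stafa~\cite[Theorem 1.1]{RS}.

\begin{cor}\label{RS-thm}
The map \eqref{hom-map} is an isomorphism for $k\leqs r-\lfloor\sqrt r\rfloor$. The map \eqref{rep-map} is an isomorphism for $k\leqs r$, unless the type is D and $k=r\leqs n$.
\end{cor}

\begin{rmk}
The exception does not appear in the statement in~\cite{RS}, but it is necessary: Proposition~\ref{exception} shows that \eqref{rep-map} fails to be injective in every excluded case. The smallest is $k=r=n=1$, where $\Rep(\Z,\SO(2))$ is a circle while $H_1(\Rep(\Z,\SO(4)))=0$. Thus Corollary~\ref{RS-thm} contains every case of the original statement that is true.
\end{rmk}

Theorem~\ref{main} is proved in Sections~\ref{sec: cohomology}--\ref{sec: stability}. Section~\ref{sec: sharp}, which is not needed for the proof, shows that the range for \eqref{hom-map} is optimal whenever $n\geqs 2$. In types A, B and C the credit for optimal ranges belongs to Kishimoto and Takeda; for instance, they obtain $k\leqs 2r+1-n$ for $\U(r)$ with $r\geqs n$. Their stability theorem omits type D, and we do not know an earlier source for the optimal range in that type.

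\subsection{Relation to earlier proofs}

Ramras and Stafa use $\mathrm{FI}_W$--modules and $\mathrm{FI}_W\#$--modules to prove stability for character varieties and for equivariant cohomology. They then reach the ordinary cohomology of $\Hom(\Z^n,G_r)_1$ through two arguments with Eilenberg--Moore spectral sequences, losing $\lfloor\sqrt r\rfloor$ degrees on the way. Kishimoto and Takeda find a minimal generating set for the cohomology ring, using an ordering of monomials and an analogue of Newton's formula. They show that the ring is free on these generators in low degrees, and deduce stability from this.

Like Kishimoto and Takeda, we begin with Baird's description of the cohomology ring as a quotient $A_r/I_r$ of a ring of invariants~\cite[\S4]{Baird}. The point of our proof is that nothing about this quotient has to be computed. The ring $A_r$ is bigraded, and $I_r$ is generated by \emph{all} of its elements in a set of bidegrees that does not depend on $r$. So if the restriction map $A_{r+1}\to A_r$ is bijective up to some degree, then it matches the ideals up to that degree. The cohomology of the character variety is the part of bidegree $(0,*)$, and needs no separate treatment.

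The remaining ideas have precedents. Apart from the case of $\SU(r)$, the ring $A_r$ is the equivariant cohomology of $\Hom(\Z^n,G_r)_1$ \cite[Corollary 4.4]{Baird}, so in treating it first we follow the order of~\cite{RS}. Its relation to symmetric products is noted in~\cite[\S9]{RS}; see also Gritschacher~\cite[\S2]{Gritschacher} for $\U(r)$. Our Lemma~\ref{support} is the familiar argument for the stability of symmetric polynomials~\cite[\S I.2]{Macdonald}, and is an algebraic form of Steenrod's splitting of the homology of symmetric products~\cite[\S22]{Steenrod}. Type D invariants like those in Section~\ref{sec: sharp} were used for another purpose by Kishimoto, Takeda and Tsutaya~\cite[\S3]{KTT}.

The results that we quote without proof are Theorems~\ref{Baird}, \ref{Borel} and~\ref{retract}. None of them compares groups of different ranks, and all are among the inputs to~\cite{RS}.

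\section{The cohomology ring of commuting tuples}\label{sec: cohomology}

This section recalls Baird's presentation and checks that it is compatible with the standard inclusions. The groups $G_r$ are compact until Section~\ref{sec: complex}.

\subsection{The theorems of Baird and Borel}

Let $G$ be a compact, connected Lie group with maximal torus $T$ and Weyl group $W$. The group $W$ acts on $T^n$ by conjugation in each entry, and on $G/T$ by $w\cdot gT=gw^{-1}T$. Consider the maps
\begin{align*}
\phi\colon G/T\times T^n&\maps \Hom(\Z^n,G)_1, & \phi(gT,t)&=gtg^{-1},\\
\psi\colon T^n&\maps \Rep(\Z^n,G)_1, & \psi(t)&=[t].
\end{align*}

\begin{thm}[Baird]\label{Baird}
The maps $\phi$ and $\psi$ induce ring isomorphisms
\begin{align*}
H^*(\Hom(\Z^n,G)_1)&\cong \big(H^*(G/T)\otimes H^*(T^n)\big)^W,\\
H^*(\Rep(\Z^n,G)_1)&\cong H^*(T^n)^W.
\end{align*}
\end{thm}

The first isomorphism is~\cite[Theorem 4.3]{Baird}. The second follows by transfer from the homeomorphism $T^n/W\cong\Rep(\Z^n,G)_1$ induced by $\psi$; see~\cite[Remark 4]{Baird} and~\cite[Theorem 5.1]{Stafa}.

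Recall that $H^*(BT)$ is the rational symmetric algebra on the character group of $T$, placed in degree $2$.

\begin{thm}[{Borel~\cite[\S26]{Borel}}]\label{Borel}
The ring map $H^*(BT)\to H^*(G/T)$ sending a character $\chi$ to $c_1(G\times_T\C_\chi)$ is $W$--equivariant and surjective. Its kernel is the ideal generated by the $W$--invariants of positive degree.
\end{thm}

\subsection{A presentation for the classical groups}

We use the usual maximal tori $T_r\leqs G_r$: the complex diagonal matrices in $\U(r)$, $\SU(r)$ and $\Sp(r)$, and the block sums $\SO(2)^r\leqs\SO(2r)$ and $1\oplus\SO(2)^r\leqs\SO(2r+1)$. Thus $T_r=(S^1)^r$, except that for $\SU(r)$ it is the subgroup on which the product of the coordinates is $1$. Write $\chi_1,\dots,\chi_r\colon T_r\to S^1$ for the coordinates. The Weyl group $W_r$ is given in Table~\ref{table}; a permutation permutes the coordinates, and a sign change inverts one of them. The standard inclusion restricts to the map $T_r\to T_{r+1}$, $t\mapsto(t,1)$.

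Fix $n\geqs 0$, and form the free graded-commutative algebra
\[
E_r=\Q[x_1,\dots,x_r]\otimes\Lambda[\,y_{ij} : 1\leqs i\leqs r,\ 1\leqs j\leqs n\,].
\]
Give $x_i$ bidegree $(2,0)$ and $y_{ij}$ bidegree $(0,1)$. The \emph{degree} of an element of bidegree $(p,q)$ is $p+q$. We call $i$ the \emph{index} of the variables $x_i$ and $y_{ij}$. The group $B_r$ acts on $E_r$ by bigraded ring automorphisms: $S_r$ permutes the indices, and the $i$th sign change negates every variable of index $i$.

\begin{defn}\label{AI}
Let $A_r=E_r^{W_r}$, and write $A_r^{p,q}$ and $A_r^k$ for its parts of bidegree $(p,q)$ and of degree $k$. Let $\Sigma$ be the set of bidegrees $(p,0)$ with $p>0$, together with $(0,1)$ in the case of the special unitary groups. Let $I_r$ be the ideal of $A_r$ generated by the subspaces $A_r^{p,q}$ with $(p,q)\in\Sigma$.
\end{defn}

Setting the variables of index $r+1$ equal to zero defines a bigraded ring map $\rho\colon E_{r+1}\to E_r$. It is equivariant for $W_r\leqs W_{r+1}$, so it carries $A_{r+1}$ into $A_r$, and hence $I_{r+1}$ into $I_r$.

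\begin{prop}\label{model}
There are isomorphisms
\[
H^*(\Hom(\Z^n,G_r)_1)\cong A_r/I_r
\quad\text{and}\quad
H^*(\Rep(\Z^n,G_r)_1)\cong (A_r/I_r)^{0,*}
\]
under which the standard inclusions induce the same maps as $\rho$.
\end{prop}

\begin{proof}
Define a $W_r$--equivariant map of bigraded rings
\[
\pi_r\colon E_r\maps H^*(G_r/T_r)\otimes H^*(T_r^n)
\]
by sending $x_i$ to $c_1(G_r\times_{T_r}\C_{\chi_i})$, and $y_{ij}$ to the pullback of the generator of $H^1(S^1)$ along $(t_1,\dots,t_n)\mapsto\chi_i(t_j)$. When $T_r=(S^1)^r$, Theorem~\ref{Borel} says that $\pi_r$ is surjective with kernel $I_rE_r$. The same holds for $\SU(r)$. Indeed, passing to the subtorus imposes the relations $\sum_i x_i=0$ and $\sum_i y_{ij}=0$, whose left sides span $A_r^{2,0}$ and $A_r^{0,1}$, and every invariant in $H^*(BT_r)$ lifts, by averaging, to an invariant in $\Q[x_1,\dots,x_r]$.

Write $\overline e$ for the average of $e\in E_r$ over $W_r$. If $\pi_r(e)$ is invariant, then it equals $\pi_r(\overline e)$, so $\pi_r$ maps $A_r$ onto the invariants. If $a=\sum b_\nu e_\nu$ is invariant, with $b_\nu\in I_r$ and $e_\nu\in E_r$, then $a=\sum b_\nu\overline{e_\nu}\in I_r$. Therefore $\pi_r$ induces an isomorphism
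\[
A_r/I_r\cong\big(H^*(G_r/T_r)\otimes H^*(T_r^n)\big)^{W_r}.
\]
The part of the right side in bidegrees $(0,*)$ is $H^*(T_r^n)^{W_r}$, so Theorem~\ref{Baird} gives both isomorphisms.

Finally, $\phi$ and $\psi$ commute with the standard inclusions. On $T_r\leqs T_{r+1}$, the character $\chi_i$ restricts to $\chi_i$ for $i\leqs r$, and $\chi_{r+1}$ is trivial. So $\pi_{r+1}$ followed by restriction to $G_r/T_r\times T_r^n$ equals $\pi_r\circ\rho$.
\end{proof}

\section{Invariants of the classical Weyl groups}\label{sec: invariants}

We now prove the two lemmas on monomials. The \emph{support} of a monomial in $E_r$ is the set of indices of the variables that occur in it. Let $F_l$ be the span of the monomials with support exactly $\{1,\dots,l\}$, so that $F_0=\Q$. This is a subspace of $E_r$ for every $r\geqs l$.

For $l\leqs r$, let $W_{r,l}\leqs B_l$ be the group of signed permutations of the first $l$ letters that extend to elements of $W_r$. Then
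\begin{equation}\label{Wrl}
W_{r,l}=
\begin{cases}
S_l & \text{in type A},\\
B_l & \text{in types B and C, and in type D if } l<r,\\
D_r & \text{in type D if } l=r.
\end{cases}
\end{equation}
(In type D with $l<r$, the sign of the last letter can be used to correct the parity.)

\begin{lem}\label{support}
For $a\in A_r$, let $a_l\in F_l$ be the sum of the terms of $a$ with support $\{1,\dots,l\}$. Then $a\mapsto(a_0,\dots,a_r)$ is an isomorphism of bigraded vector spaces
\[
A_r\cong\bigoplus_{l=0}^r F_l^{W_{r,l}}.
\]
In these coordinates, $\rho(a_0,\dots,a_{r+1})=(a_0,\dots,a_r)$.
\end{lem}

\begin{proof}
Sorting monomials by support decomposes $E_r$ as a direct sum indexed by the subsets of $\{1,\dots,r\}$. The group $W_r$ permutes the summands, and is transitive on the subsets of each size. The stabilizer $K_l$ of $\{1,\dots,l\}$ acts on $F_l$ through $W_{r,l}$. So an invariant $a$ is determined by the elements $a_l$, and $a_l$ is fixed by $W_{r,l}$. Conversely, any such elements $a_l$ come from the invariant $\sum_l\sum_{w\in W_r/K_l}w\cdot a_l$. The last statement holds because $\rho$ deletes the terms whose support contains $r+1$ and leaves the others unchanged.
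\end{proof}

\begin{lem}\label{degree}
The space $F_l^{B_l}$ vanishes in degrees less than $2l$, and $F_l^{S_l}$ vanishes in degrees less than $\max(l,2l-n)$.
\end{lem}

\begin{proof}
Write a monomial of $F_l$ as $m=m_1\cdots m_l$, where $m_i\neq 1$ involves only variables of index $i$. Each factor $m_i$ has degree at least $2$, unless it is a single variable $y_{ij}$. Since $B_l$ permutes the monomials up to sign, a monomial negated by $w\in B_l$ cannot occur in an element fixed by $w$.

If $m_i=y_{ij}$, then the $i$th sign change negates $m$. So a monomial occurring in a $B_l$--invariant has no factor of degree $1$, and its degree is at least $2l$.

If $m_i=y_{ij}$ and $m_{i'}=y_{i'j}$ with $i\neq i'$, then the transposition $(i\ i')$ negates $m$. So a monomial occurring in an $S_l$--invariant has at most one factor of degree $1$ for each $j$, and its degree is at least $2l-\min(l,n)=\max(l,2l-n)$.
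\end{proof}

\section{Stability for the classical sequences}\label{sec: stability}

\subsection{Compact groups}\label{sec: compact}

\begin{proof}[Proof of Theorem~\ref{main} for compact groups]
First we show that $\rho\colon A_{r+1}\to A_r$ is bijective in degrees at most $N$. In types A, B and C, Lemma~\ref{support} and \eqref{Wrl} show that $\rho$ is surjective with kernel $F_{r+1}^{W_{r+1}}$. In type D, they show that $\rho$ is the identity on the summands with $l<r$, and that each remaining summand of $A_r$ or $A_{r+1}$ is contained in $F_r^{S_r}$ or $F_{r+1}^{S_{r+1}}$. In each case, the spaces just named vanish in degrees at most $N$ by Lemma~\ref{degree}.

Now let $k\leqs N$. By definition, the degree $k$ part of $I_r$ is
\[
I_r^k=\sum_{(p,q)\in\Sigma,\ p+q\leqs k}A_r^{p,q}\cdot A_r^{k-p-q},
\]
and $I_{r+1}^k$ is given by the same formula, with the same set $\Sigma$. All the factors have degree at most $N$, and $\rho$ preserves products and bidegrees. Hence $\rho(I_{r+1}^k)=I_r^k$, and $\rho$ induces an isomorphism
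\[
A_{r+1}^k/I_{r+1}^k\maps A_r^k/I_r^k.
\]
As it preserves bidegrees, it restricts to an isomorphism in bidegree $(0,k)$. By Proposition~\ref{model}, these two isomorphisms are the linear duals of \eqref{hom-map} and \eqref{rep-map}.
\end{proof}

\subsection{Complex groups}\label{sec: complex}

As in~\cite[\S11]{RS}, the complex case reduces to the compact one by the following result.

\begin{thm}[{Pettet--Souto~\cite{PS}, Florentino--Lawton~\cite[Theorem 1.1]{FL}}]\label{retract}
Let $G$ be a complex reductive algebraic group with maximal compact subgroup $K$. Then the natural maps $\Hom(\Z^n,K)\to\Hom(\Z^n,G)$ and $\Rep(\Z^n,K)\to\Rep(\Z^n,G)$ are inclusions of strong deformation retracts.
\end{thm}

These maps restrict to homotopy equivalences between the components of the trivial representation, and for the classical groups they commute with the standard inclusions. So \eqref{hom-map} and \eqref{rep-map} are unchanged, up to isomorphism, by complexification. The proof of Theorem~\ref{main} is complete. \qed

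\section{Sharpness of the stability bounds}\label{sec: sharp}

Lemma~\ref{support} also locates the first unstable classes. By Theorem~\ref{retract} it is enough to consider compact groups. We begin with the exception in Corollary~\ref{RS-thm}.

\begin{prop}\label{exception}
For $r\geqs 1$ and $n\geqs 0$, the map
\[
H_r(\Rep(\Z^n,\SO(2r))_1)\maps H_r(\Rep(\Z^n,\SO(2r+2))_1)
\]
is surjective, and its kernel has dimension $\binom nr$.
\end{prop}

\begin{proof}
The ideals $I_r$ and $I_{r+1}$ vanish in bidegrees $(0,*)$, so the dual map is $\rho\colon A_{r+1}^{0,r}\to A_r^{0,r}$. Both $F_{r+1}$ and $F_r^{B_r}$ vanish in degree $r$. By Lemma~\ref{support}, the dual map is therefore injective, and its cokernel is the part of $F_r^{D_r}$ in bidegree $(0,r)$. In this bidegree, $F_r$ has as a basis the monomials $y_{1j_1}\cdots y_{rj_r}$, so it is a copy of $(\Q^n)^{\otimes r}$. An even number of sign changes acts trivially, and $S_r$ acts by permuting the tensor factors and multiplying by the sign of the permutation. The invariants are the alternating tensors, which form a space of dimension $\binom nr$.
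\end{proof}

\begin{prop}\label{sharp}
If $n\geqs 2$ and $r\geqs 1$, then in each of the classical sequences the map \eqref{hom-map} is not an isomorphism for $k=N+1$.
\end{prop}

\begin{proof}
For $0\leqs s\leqs\min(l,n)$, consider the element
\[
u=\sum_{\sigma\in S_l}\sigma\cdot(y_{11}y_{22}\cdots y_{ss}\,z_{s+1}\cdots z_l)\in F_l^{S_l}
\]
of degree $2l-s$, where either $z_i=y_{i1}y_{i2}$ for all $i$, or $z_i=x_i$ for all $i$. A permutation that preserves the displayed monomial up to sign only permutes the commuting factors $z_i$, and so fixes it. Hence $u\neq 0$.

For $\U(r)$, take $l=r+1$, $s=\min(l,n)$ and $z_i=y_{i1}y_{i2}$. In types B and C, make the same choices but with $s=0$. Then $u\in A_{r+1}^{0,N+1}$ and $\rho(u)=0$. Since $I_{r+1}$ vanishes in this bidegree, neither \eqref{hom-map} nor \eqref{rep-map} is surjective for $k=N+1$.

Next consider $\SU(r)$. In type A the map $\rho$ is surjective, so the previous paragraph and Theorem~\ref{main} show that the Poincar\'e polynomials of $\Rep(\Z^n,\U(r))_1$ and $\Rep(\Z^n,\U(r+1))_1$ first differ in degree $N+1$. As an $S_r$--module, $H^1((S^1)^r)$ is the sum of $H^1$ of the maximal torus of $\SU(r)$ and a trivial line. By Theorem~\ref{Baird}, replacing $\U$ by $\SU$ thus divides both polynomials by $(1+t)^n$, and they still first differ in degree $N+1$. So \eqref{rep-map} is not an isomorphism in that degree. Neither is \eqref{hom-map}, which contains it as a direct summand by Proposition~\ref{model}.

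In type D, take $l=r$, $s=\min(r,n)$ and $z_i=x_i$. Each sign change negates $u$, so $u\in A_r$, and its degree is $N+1<2r$. By Lemmas~\ref{support} and~\ref{degree}, an element $a\in A_r$ of degree less than $2r$ lies in the subring $\rho(A_{r+1})$ if and only if $a_r=0$. This subring therefore does not contain $u$. It does contain $A_r^{p,0}$ for $p<2r$, since a monomial in the $x_i$ of degree less than $2r$ misses an index. It also contains $A_r^k$ for $k\leqs N$, by Section~\ref{sec: compact}. Hence it contains $I_r^{N+1}$, and the class of $u$ is not in the image of $A_{r+1}/I_{r+1}\to A_r/I_r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baird}
Baird, T. J.
\newblock Cohomology of the space of commuting $n$--tuples in a compact Lie group.
\newblock {\em Algebr. Geom. Topol.} 7 (2007), 737--754.

\bibitem{Borel}
Borel, A.
\newblock Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts.
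\newblock {\em Ann. of Math. (2)} 57 (1953), 115--207.

\bibitem{FL}
Florentino, C. and S. Lawton.
\newblock Topology of character varieties of Abelian groups.
\newblock {\em Topology Appl.} 173 (2014), 32--58.

\bibitem{Gritschacher}
Gritschacher, S.
\newblock The equivariant cohomology ring of the representation variety $\Hom(\Z^2,\mathrm{GL}_n(\C))$.
\newblock January 2026. arXiv:2601.00683.

\bibitem{KT}
Kishimoto, D. and M. Takeda.
\newblock Spaces of commuting elements in the classical groups.
\newblock {\em Adv. Math.} 386 (2021), 107809. arXiv:2006.15761.

\bibitem{KTT}
Kishimoto, D., M. Takeda, and M. Tsutaya.
\newblock The space of commuting elements in a Lie group and maps between classifying spaces.
\newblock February 2023. arXiv:2302.01017.

\bibitem{Macdonald}
Macdonald, I. G.
\newblock {\em Symmetric functions and Hall polynomials}, Second edition.
\newblock Oxford Univ. Press, 1995.

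\bibitem{PS}
Pettet, A. and J. Souto.
\newblock Commuting tuples in reductive groups and their maximal compact subgroups.
\newblock {\em Geom. Topol.} 17 (2013), no. 5, 2513--2593.

\bibitem{RS}
Ramras, D. A. and M. Stafa.
\newblock Homological stability for spaces of commuting elements in Lie groups.
\newblock {\em Int. Math. Res. Not. IMRN} 2021, no. 5, 3927--4002.
\newblock References are to the arXiv version, arXiv:1805.01368.

\bibitem{Stafa}
Stafa, M.
\newblock Poincar\'e series of character varieties for nilpotent groups.
\newblock {\em J. Group Theory} 22 (2019), no. 3, 419--440.

\bibitem{Steenrod}
Steenrod, N. E.
\newblock Cohomology operations, and obstructions to extending continuous functions.
\newblock {\em Adv. Math.} 8 (1972), 371--416.

\end{thebibliography}

\end{document}
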